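\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\gs}{\boldsymbol{\gamma}}
\newcommand{\ds}{\boldsymbol{\delta}}
\newcommand{\xis}{\boldsymbol{\xi}}
\newcommand{\tht}{\boldsymbol{\theta}}
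\newcommand{\e}{\varepsilon}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\hatbox}{\mathbin{\hat{\boxtimes}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spin}{Spin}

\title{A short proof of the pairing theorem for link surgery modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a new proof of Zemke's pairing theorem, which expresses the link surgery module of a connected sum as a tensor product over the knot surgery algebra. We replace the surgery hypercube with a bar complex of attaching curves, on which the algebra acts strictly. The theorem then follows from the $A_\infty$ relations and the Alexander--Whitney formula. No new moduli spaces are introduced: the only neck-stretching argument is the standard one for stabilizations.
\end{abstract}

\maketitle
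\tableofcontents

\section{Introduction}

In this paper, we reprove the connected sum formula for the link surgery complexes of Manolescu and Ozsv\'ath \cite{MO}. The formula is due to Zemke \cite{Zem21}. It is the gluing theorem of his bordered theory, since integral surgery on $K_1\# K_2$ is a union of the exteriors of $K_1$ and $K_2$. Its statement involves the following auxiliary choice.

\begin{define}
Let $L$ be an oriented link in an integer homology sphere, with basepoints $z_i,w_i$ on each component $K_i$. A \emph{system of arcs} $\scA$ consists of disjoint arcs $a_i$ from $z_i$ to $w_i$, whose interiors miss $L$. The arc $a_i$ is \emph{alpha-parallel} (resp.\ \emph{beta-parallel}) if it is a push-off of the half of $K_i$ lying in the alpha (resp.\ beta) handlebody.
\end{define}

\subsection{The pairing theorem}

For an $\ell$-component link with integral framing $\Lambda$, Zemke encodes the surgery complex $\mathcal{C}_\Lambda(L,\scA)$ as a type-$D$ module $\cX_\Lambda(L,\scA)$ over $\cL_\ell=\cK^{\otimes \ell}$, where $\cK$ is the knot surgery algebra. He also defines a \emph{merge bimodule} ${}_{\cK|\cK}M^{\cK}$. We recall these objects in Sections~\ref{sec:background} and~\ref{sec:unpack}.

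Given links $L_1,L_2$ with distinguished components $K_1,K_2$, we form $L_1\#L_2$ at the basepoints $w_1\in K_1$ and $z_2\in K_2$. The two distinguished arcs are concatenated, and the two distinguished framings are added.

\begin{thm}\label{thm:main}
For $j=1,2$, let $L_j$ be an $\ell_j$-component link in an integer homology sphere $Y_j$, with framing $\Lambda_j$ and system of arcs $\scA_j$. Suppose that the arc of $K_1$ is alpha-parallel and the arc of $K_2$ is beta-parallel; the other arcs are arbitrary. Then, as type-$D$ modules over $\cL_{\ell_1+\ell_2-1}$,
\[
\cX_{\Lambda_1+\Lambda_2}(L_1\#L_2,\scA_1\#\scA_2)\simeq
\big(\cX_{\Lambda_1}(L_1,\scA_1)\otimes_{\bF}\cX_{\Lambda_2}(L_2,\scA_2)\big)\hatbox{}_{\cK|\cK}M^{\cK}.
\]
\end{thm}

\begin{cor}\label{cor:main}
In the same situation,
\[
\mathcal{C}_{\Lambda_1+\Lambda_2}(L_1\#L_2,\scA_1\#\scA_2)\simeq \cX_{\Lambda_1}(L_1,\scA_1)^{\cK}\hatbox{}_{\cK}\cX_{\Lambda_2}(L_2,\scA_2).
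\]
When $L_1$ and $L_2$ are knots, the left side is the mapping cone $\mathbb{X}_{\lambda_1+\lambda_2}(Y_1\#Y_2,K_1\#K_2)$ of Ozsv\'ath and Szab\'o \cite{OS08b}.
\end{cor}

These statements contain Theorems 1.3, 1.4 and 12.1 of \cite{Zem21}. As in that paper, the Heegaard data used to compute the modules is ours to choose, and the connected sum carries the concatenated arc. How the module of a link depends on its arcs is a separate question \cite[Section 13]{Zem21}, which plays no role here.

\subsection{Outline of the argument}

The difficulty is to make the K\"unneth formula compatible with all the higher homotopies of the surgery hypercube. We begin by removing these homotopies. Let $\B(L)$ be spanned by words of composable Floer chains, which run through some alpha curves and then through some beta curves. Forgetting a basepoint acts on a word letter by letter, so $\B(L)$ is a strict module. It is equivalent to the surgery module because the space of choices of curves is contractible.

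On a connected sum of Heegaard surfaces, we consider words which run through curves of three kinds: first $\as_1\cup\as_2$, then $\as_1\cup\bs_2$, then $\bs_1\cup\bs_2$. They span a strict module $\bS$. Such a word can be composed across its middle, or cut in its middle. This gives maps
\[
\B(L_1\#L_2)\xleftarrow{\ m\ }\bS\xrightarrow{\ \Delta\ }\B(L_1)\odot\B(L_2),
\]
where $\odot$ is the tensor product in Theorem~\ref{thm:main}. To see that they are equivalences, it suffices to look at the shortest words.

\subsection{Earlier work}

The proof in \cite[Sections 9--12]{Zem21} is the only one we know, and later papers such as \cite{Zem23} quote it. It has two analytic parts. The first is a K\"unneth theorem for hypercubes on disjoint surfaces, based on the small translate theorems of \cite{LOT}. The second passes to connected sums. It introduces moduli spaces of pairs of polygons with marked points constrained along a moving line, classifies their degenerations, and uses two such lines to invert the resulting map. We need neither part.

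Several of our ingredients are borrowed. The triangle map through $\as_1\cup\bs_2$ is Ozsv\'ath and Szab\'o's proof of the ordinary K\"unneth formula \cite[Section 6]{OS04b}; compare \cite{Zem19}. Contractibility of the choices is the principle behind the filling lemma \cite[Lemma 8.6]{MO}. Stabilization for polygons is due to Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ20,HHSZ26}. The normal form for arcs in Section~\ref{sec:rigid} is from \cite[Section 9]{Zem21}, and the pair of curves meeting in four points is modeled on \cite{Zem23}. See also \cite[Section 6.2]{Lid} for hypercubes of split links. The bar construction and the Alexander--Whitney map are classical.

\section{Heegaard Floer homology and the surgery modules}\label{sec:background}

In this section, we fix notation and list the standard facts that we use. We work over $\bF=\Z/2$.

\subsection{The knot surgery algebra}

The algebra $\cK$ has two idempotents $0$ and $1$, with diagonal parts $\bF[\scU,\scV]$ and $\bF[U,T,T^{-1}]$. It is generated by these and by two arrows $\sigma,\tau$ from $0$ to $1$, subject to
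\[
\sigma\scU=UT^{-1}\sigma,\qquad \sigma\scV=T\sigma,\qquad \tau\scU=T^{-1}\tau,\qquad \tau\scV=UT\tau .
\]
The idempotents of $\cL=\cL_\ell$ are the points $\e\in\{0,1\}^\ell$. A framing matrix with columns $\Lambda_i$ defines a $\Z^\ell$-valued Alexander grading $A$ on $\cL$ by
\[
A(\scV_i)=A(T_i)=-A(\scU_i)=e_i,\qquad A(U_i)=A(\sigma_i)=0,\qquad A(\tau_i)=-\Lambda_i .
\]
The surgery module is graded, in the sense that its structure map has degree zero.

Let $\bar\cL$ be obtained by setting every $T_i=1$. Its diagonal part at $\e$ is a polynomial ring $R_\e$, on which the gradings $A_j$ with $\e_j=0$ survive. A homogeneous element of $\bar\cL$ has exactly one lift to $\cL$ with prescribed values of the other gradings. Hence setting $T_i=1$ is an equivalence between the categories of graded type-$D$ modules and degree zero morphisms over $\cL$ and over $\bar\cL$.

From now on, a \emph{module} is a graded type-$D$ module over $\bar\cL$, possibly infinitely generated. It consists of free $R_\e$-modules $X_\e$ and semilinear maps $D^o$, one for each monomial $o$ in the $\sigma_i$ and $\tau_i$, with $\sum_{o=o'o''}D^{o'}D^{o''}=0$. It is \emph{strict} if $D^o=0$ whenever $o$ has length at least two. A strict module is just a collection of complexes $X_\e$ with commuting chain maps $\sigma_i,\tau_i$.

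\begin{lem}\label{lem:whitehead}
A degree zero homomorphism of modules $f\colon X\to X'$ is a homotopy equivalence if each $f_\e\colon X_\e\to X'_\e$ is a quasi-isomorphism. In that case each $f_\e$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The cone $C$ of $f_\e$ is free and acyclic, so its cycles $Z$ fit in an exact sequence $0\to Z\to C\to Z\to 0$. Thus $Z$ is a syzygy of arbitrarily high order over a polynomial ring, and is projective. The sequence splits, so $C$ has a contraction $h_\e$, which we replace by its degree zero part. On the cone of $f$, the morphism $h=\sum h_\e$ satisfies $\partial h=1+n$, where $n$ strictly increases $\e$ and so is nilpotent. Then $h(1+n)^{-1}$ is a contraction.
\end{proof}

\subsection{Attaching curves}

Fix a Heegaard diagram for $L$ whose surface $\Sigma$, of genus $g$, contains the arcs. As usual, an alpha-parallel arc is drawn disjoint from the alpha curves, and a beta-parallel arc from the beta curves.

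A \emph{position} at $\e$ is a choice of $p_i\in a_i$ for each $i$ with $\e_i=1$. The basepoints are then these $p_i$, weighted by $U_i$, and the pairs $w_i,z_i$ with $\e_i=0$, weighted by $\scU_i,\scV_i$. A \emph{complete collection} $\cW$ consists of the $p_i$ and one point from each pair. An \emph{alpha set} is a set of $n=g+\ell-1$ attaching curves for the alpha handlebody which can appear in a diagram of the sublink $\bigcup_{\e_i=0}K_i$ with free basepoints $p_i$. Any two alpha sets are handleslide equivalent in the complement of the basepoints. \emph{Beta sets} are defined in the same way.

A sequence of sets of curves is \emph{admissible} if it is in general position and weakly admissible for every $\cW$. We choose regular almost complex structures for each admissible sequence, by induction on its length and compatibly with its subsequences. Choices already made on a collection closed under subsequences can be kept. We obtain complexes $\CF_\e$ over $R_\e$ and polygon maps $\mu_r$ with $r$ inputs, satisfying the $A_\infty$ relations. For two alpha sets, or two beta sets, we keep only the torsion $\Spin^c$ structure.

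We use the following facts; see \cite{OS04a,OS08a} and \cite[Sections 3 and 8]{MO}.

\smallskip
\emph{Gradings.} The maps $\mu_r$ preserve the Alexander gradings. For each $\cW$ there is a Maslov grading, and a class $\psi$ with inputs $x_j$ and output $y$ has index
\begin{equation}\label{eq:index}
\ind(\psi)=2n_{\cW}(\psi)+\textstyle\sum_j\gr_{\cW}(x_j)-\gr_{\cW}(y).
\end{equation}
In particular $\mu_r$ has Maslov degree $r-2$, and counts finitely many classes. For an alpha set and a beta set, we take $A_j$ to be the Alexander grading of the sublink plus $\frac12\sum_{\e_i=1}\lk(K_i,K_j)$. Forgetting $z_i$ and putting $p_i=w_i$ defines a map $\sigma_i$. Forgetting $w_i$ and putting $p_i=z_i$ defines a map $\tau_i$. These commute with the $\mu_r$. The map $\sigma_i$ preserves $A_j$, while $\tau_i$ raises it by $\lk(K_i,K_j)$.

\smallskip
\emph{Top classes.} For two alpha sets, or two beta sets, the homology has a unique top class $\Theta$, all of whose gradings we normalize to be zero. These classes are preserved by $\mu_2$, $\sigma_i$ and $\tau_i$, and multiplication by $\Theta$ is a homotopy equivalence. The hat homology for any $\cW$ has rank $2^n$. It has rank one in degree zero, and vanishes in positive degrees.

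In Alexander degree zero, all the $\gr_{\cW}$ agree. In this Alexander degree, let $E\subset\CF_\e$ be the $\bF$-span of the chains of positive Maslov degree and the cycles of Maslov degree zero. Then $H_*(E)=\bF\cdot\Theta$. Let $\eta\colon E\to\bF$ be the projection to homology. By degrees, the spaces $E$ are closed under all $\mu_r$, and
\begin{equation}\label{eq:aug}
\eta\circ\mu_2=\eta\otimes\eta,\qquad \eta\circ\mu_r=0\quad(r\neq2).
\end{equation}

\emph{Winding.} Given finitely many admissible sequences and one more set of curves, we can isotope that set, away from the arcs, so that adding it to any of the sequences leaves the sequence admissible.

\subsection{$\sigma$-basic systems}

We now recall the definition of the surgery module from \cite[Section 8]{MO} and \cite[Sections 8 and 9]{Zem21}. We arrange, by first pushing the curves out of the way, that a basepoint only slides along subarcs which miss the curves.

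For each $i$, take a directed graph $\Gamma_i$ consisting of a path and one more edge:
\[
\bullet\xrightarrow{\ \tau\ }t_0\to t_1\to\dots\to t_d,\qquad \bullet\xrightarrow{\ \sigma\ }t_d .
\]
The vertex $\bullet$ stands for $\e_i=0$. Each $t_j$ stands for $\e_i=1$ and carries a point $p_i\in a_i$, which is $z_i$ at $t_0$ and $w_i$ at $t_d$. Each edge $t_j\to t_{j+1}$ is an \emph{alpha move}, a \emph{beta move} or a \emph{slide}, and $p_i$ changes only along slides.

A \emph{$\sigma$-basic system} assigns an alpha set and a beta set to each vertex of $\prod_i\Gamma_i$, with the following data and conditions.
\begin{enumerate}
\item Each cube of alpha moves, of dimension $k\ge1$, carries a chain $\Theta\in E$ of degree $k-1$, with $\eta(\Theta)=1$ if $k=1$. These satisfy the twisted complex equation $\sum\mu_r(\Theta,\dots,\Theta)=0$. The same holds for beta moves. The sequences occurring in any cube of moves are admissible.
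\item The alpha curves and chains are unchanged along beta moves, and vice versa.
\item Along $\sigma$, $\tau$ and slides, all curves and chains are carried over. The subarc traversed by a slide misses the curves.
\end{enumerate}
For a cube of moves from $s$ to $t$, and a Floer chain $x$ at $s$, let
\[
W_{s,t}(x)=\sum[\Theta|\cdots|\Theta|x|\Theta|\cdots|\Theta].
\]
The sum is over all ways to pass from $s$ to $t$ by alpha chains, written on the left, and beta chains, written on the right. Let $D_{s,t}(x)$ be the result of applying a polygon map to each whole word. On the edges $\sigma$, $\tau$ and on slides, we use $\sigma_i$, $\tau_i$ and the identity. On larger cubes containing such an edge, we use zero.

Finally, we \emph{compress}. For each $i$ in turn, we view the edges of the path in $\Gamma_i$ as maps of diagrams in the other directions, and compose them. The result is a module $\bar\cX(L)$, whose lift to $\cL$ is $\cX_\Lambda(L,\scA)$.

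\section{A strict model for the surgery module}

In this section, we construct the strict module $\B(L)$ and compare it with $\bar\cX(L)$.

\begin{define}
A \emph{cell} at $\e$ is a sequence $(\as_k,\dots,\as_0,\bs_0,\dots,\bs_l)$ of alpha sets and beta sets, $k,l\ge0$, which is admissible for some position, together with its \emph{gaps}. For $\e_i=1$, the gap is the component of the complement of the curves in $a_i$ which contains $p_i$. The position itself is not recorded.
\end{define}

Floer complexes and polygon maps depend on the position only through the gaps. Deleting some of the sets gives a face, whose gaps contain the original ones. Giving each cell the shape $\Delta^k\times\Delta^l$, we obtain a CW complex $Z_\e$.

\begin{lem}\label{lem:contractible}
The complex $Z_\e$ is contractible.
\end{lem}

\begin{proof}
Given closed intervals $J_i\subset a_i$, let $Z^J$ be the subcomplex of cells whose gaps contain them. There are an alpha set and a beta set which miss every $a_i$ with $\e_i=1$: push the original curves off the ends of these arcs. Given a finite subcomplex of $Z^J$, wind this beta set so that it can be appended to each cell. This deforms the subcomplex into cells with a single, fixed beta set. Doing the same with the alpha set contracts it to a vertex. Thus $Z^J$ is contractible.

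The subcomplexes $Z^p$, for positions $p$, cover $Z_\e$. Every finite intersection of them is some $Z^J$, so the nerve lemma applies.
\end{proof}

We define a free $R_\e$-module, with tensor products over $\bF$, by
\begin{multline*}
\B(L)_\e=\bigoplus_{\text{cells}}E(\as_k,\as_{k-1})\otimes\dots\otimes E(\as_1,\as_0)\otimes\CF_\e(\as_0,\bs_0)\\
\otimes E(\bs_0,\bs_1)\otimes\dots\otimes E(\bs_{l-1},\bs_l).
\end{multline*}
We write its elements as words. The differential is the sum of all ways to
\begin{enumerate}
\item[(a)] apply $\mu_r$ to $r\geq1$ consecutive letters, or
\item[(b)] apply $\eta$ to the first or last letter, provided that letter lies in a factor $E$.
\end{enumerate}
Each term is placed in the corresponding face. This is a two-sided bar construction, and $\partial^2=0$ by the $A_\infty$ relations and \eqref{eq:aug}. The maps $\sigma_i$ and $\tau_i$ act letter by letter, and select the gap containing $w_i$ and $z_i$, respectively. They make $\B(L)$ a strict module.

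\begin{lem}\label{lem:vertex}
For every vertex $(\as,\bs)$ of $Z_\e$, the inclusion $\CF_\e(\as,\bs)\to\B(L)_\e$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filter by the dimension of the cell. Since $H_*(E)=\bF$, the first page is the cellular chain complex of $Z_\e$ with coefficients in $H_*\CF_\e(\as_0,\bs_0)$. The maps between coefficient groups are identities or multiplications by $\Theta$, so they form a local system. By Lemma~\ref{lem:contractible}, the second page is concentrated in dimension zero, where it is the homology at any one vertex.
\end{proof}

\begin{prop}\label{prop:model}
For every $\sigma$-basic system on $\Sigma$, we have $\bar\cX(L)\simeq\B(L)$.
\end{prop}

\begin{proof}
Regard $\B(L)$ as a diagram on $\prod_i\Gamma_i$, with $\sigma_i$ and $\tau_i$ on the edges of those names, the identity on all other edges, and zero on larger cubes. Its compression is $\B(L)$.

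For a cube of moves from $s$ to $t$, view $W_{s,t}(x)$ as an element of $\B(L)$. Then
\[
\partial W_{s,t}=\sum_{s\le u\le t}W_{u,t}D_{s,u}+\sum_{\substack{s\le u\le t\\ |t-u|=1}}W_{s,u}.
\]
Indeed, the terms of type (a) which involve $x$ give the first sum, and the other terms of type (a) cancel by the twisted complex equation. The terms of type (b) give the second sum, since $\eta(\Theta)=1$ exactly for the chains on edges. The maps $W_{s,t}$ commute with $\sigma_i$ and $\tau_i$. They also commute with slides, since a slide stays inside a gap.

Thus $W$ is a homomorphism of diagrams on $\prod_i\Gamma_i$. Compressing its mapping cone gives a degree zero homomorphism $\bar\cX(L)\to\B(L)$, which at each $\e$ is the inclusion of a vertex. Now apply Lemmas~\ref{lem:vertex} and~\ref{lem:whitehead}.
\end{proof}

\section{Rigid curves and stabilization}

In this section, we construct a convenient finite supply of curves, and recall how polygon maps behave under stabilization.

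\subsection{Rigid families}\label{sec:rigid}

A pair of alpha sets, or of beta sets, is \emph{rigid} if it is admissible and has exactly $2^n$ intersection points in the torsion $\Spin^c$ structure. The hat differential then vanishes, so for each $\cW$ one generator has degree zero and the rest have negative degree. Every variable has negative degree for some $\cW$. It follows that $E$ is spanned by a single intersection point, which we denote by $\theta$.

We may choose the diagram $(\Sigma,\as,\bs)$ so that \emph{each arc meets $\as$ at most once and $\bs$ at most once}. To see this, use finger moves to write $a_i$ as a subarc which meets only $\bs$, followed by a subarc which meets only $\as$. Stabilize by a tube running along the second subarc. Its belt circle is the new alpha curve, and the new beta curve runs over the tube and back along the subarc. Reroute $a_i$ over the tube. Do the same for the first subarc, with the roles of alpha and beta exchanged. We omit a tube if its subarc meets no curves, so an arc which missed $\as$ or $\bs$ still does.

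\begin{lem}\label{lem:family}
In such a diagram there are sets of curves of \emph{alpha type $v$} and of \emph{beta type $v$}, for each $v\in\{0,1\}^\ell$ and in any prescribed finite number, with the following properties. We consider only positions in which each $p_i$ is an end of $a_i$.
\begin{enumerate}
\item A set of alpha type $v$ is an alpha set at every $\e\ge v$. It misses $a_i$ if $v_i=1$ or if $\as$ misses $a_i$. The same holds for beta.
\item At any $\e$, two of these alpha sets form a rigid pair, as do two of these beta sets.
\item The whole family is weakly admissible for every $\cW$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $a_i$ crosses the curve $c\in\as$. Both sides of $c$ lie in the component of $\Sigma\setminus\as$ containing $z_i$ and $w_i$. Adding $c$ to this component gives a punctured torus $N_i$, which contains $a_i$ and meets no other arc. Choose $c'\subset N_i$ disjoint from $c\cup a_i$, and parallel to $c$ once the punctures are filled. Push two fingers of $c'$ across $c$, one from each side and away from $a_i$, so that $|c\cap c'|=4$.

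A set of alpha type $v$ is obtained from $\as$ by replacing $c$ with $c'$ for each such $i$ with $v_i=1$. We then take a small Hamiltonian translate, so that any two translates of one curve meet in two points. Beta types are constructed in the same way. Since $c'$ is obtained from $c$ by handleslides and an isotopy across either one of $z_i,w_i$, (1) holds.

The two points of $c\cap c'$ on one finger are joined by a bigon. Passing from one finger to the other changes the $\Spin^c$ structure by a loop in $N_i$ which crosses $c$ once. These loops are independent in the homology of the handlebody. Hence every $\Spin^c$ structure which occurs contains exactly $2^n$ points. The torsion one must occur, so (2) follows from (3).

For (3), first consider the alpha family before translation. A periodic domain restricts on $N_i$ to a combination of two domains bounded by $c$, $c'$ and $\partial N_i$. One has multiplicities $(1,0)$ at $(z_i,w_i)$ and the other has $(0,1)$. Each has multiplicity $-1$ at the tip of one finger. So a nonnegative combination which vanishes at $z_i$ or $w_i$ is zero. If $a_i$ misses $\as$, the domain is constant on the component containing $a_i$. Thus the alpha family is admissible, and it remains so after adding small Hamiltonian translates. The same holds for the beta family.

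Now isotope the whole beta family, fixing a neighborhood of the arcs, so that each of its regions meets each region of the alpha family. This only requires moving finitely many points in the connected surface $\Sigma\setminus\bigcup a_i$. Let $P\ge0$ be a periodic domain which vanishes on $\cW$. Since $H_2(Y)=0$, we can write $P=P_\alpha+P_\beta$, where the summands are bounded by curves of the two families. By the choice of isotopy, $\min P_\alpha+\min P_\beta\ge0$. So both minima are attained at every point of $\cW$. By admissibility of the separate families, $P_\alpha$ and $P_\beta$ are constant, and $P=0$.
\end{proof}

\subsection{Stabilization}

Choose diagrams as above for the links $L_1,L_2$ of Theorem~\ref{thm:main}. The arc $a_1$ of $K_1$ misses the alpha curves of $\Sigma_1$, and the arc $a_2$ of $K_2$ misses the beta curves of $\Sigma_2$. Form $\Sigma=\Sigma_1\#\Sigma_2$ at $w_1$ and $z_2$. The component $K_0=K_1\#K_2$ of $L=L_1\#L_2$ has basepoints $z_0=z_1$ and $w_0=w_2$, and arc $a_0=a_1\cup a_2$.

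A point $\e$ for $L$ determines points for $L_1$ and $L_2$, with $\e_1=\e_2=\e_0$. Choosing $z_0$ on $\Sigma$, as a position or as a member of $\cW$, corresponds to choosing $z_1$ and $z_2$ on the two sides. Choosing $w_0$ corresponds to choosing $w_1$ and $w_2$. We identify the variables of $K_0,K_1,K_2$, and write $R^0$ for the ring they generate.

Consider sets of curves on $\Sigma$ which are unions of a set on each side. We write their intersection points as $xy$. A class of polygons has the form $\psi=\psi_1\#\psi_2$, with a common multiplicity $k$ at the neck, and
\begin{equation}\label{eq:sum}
\ind(\psi)=\ind(\psi_1)+\ind(\psi_2)-2k,\qquad n_{\cW}(\psi)=n_{\cW_1}(\psi_1)+n_{\cW_2}(\psi_2)-k.
\end{equation}
So \eqref{eq:index} holds on $\Sigma$ for the sum of the Maslov gradings. If both sides of a sequence are admissible, then so is the sequence. Indeed, a nonnegative periodic domain which vanishes on $\cW$ vanishes on the side containing the chosen basepoint of $K_0$, hence at the neck, hence on the other side. A union of two rigid pairs is rigid, with top generator $\tht=\theta\theta$.

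For a holomorphic $(r+1)$-gon $u$ on $\Sigma_j$, let $\rho(u)$ be its underlying punctured disk, marked at the $k$ points where $u$ passes through the connected sum point. We use the standard description of a long neck; see \cite[Theorem 5.1]{OS08a} and \cite[Appendix A]{Lip} for strips, and \cite{HHSZ26} for polygons. For generic almost complex structures, $\rho$ is transverse to given generic points and paths, and the following hold.
\begin{enumerate}
\item[(N1)] If $\psi$ has representatives for arbitrarily long necks, then $\psi_1$ and $\psi_2$ have broken representatives.
\item[(N2)] If $\ind(\psi_1)=2-r$ and $\ind(\psi_2)=2k$, then for long necks the count of $\psi$ is the number of pairs $(u_1,u_2)$ in these classes with $\rho(u_1)=\rho(u_2)$.
\end{enumerate}

The next result is the stabilization theorem of \cite{HHSZ26}; compare \cite[Section 10]{HHSZ20}. We include its proof, since we need to keep track of link basepoints.

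\begin{prop}\label{prop:stab}
Let $(\ds_0,\dots,\ds_r)$ be an admissible sequence of alpha and beta sets on $\Sigma_1$. Let $(\xis_0,\dots,\xis_r)$ be an admissible sequence of pairwise rigid beta sets on $\Sigma_2$ which miss $a_2$. For a sufficiently long neck, the polygon map of the sets $\ds_j\cup\xis_j$ satisfies
\[
\mu_r(x_1\theta,\dots,x_r\theta)=\mu_r(x_1,\dots,x_r)\,\theta .
\]
The same holds with the sides exchanged, for pairwise rigid alpha sets on $\Sigma_1$ which miss $a_1$.
\end{prop}

\begin{proof}
Since the $\xis_j$ miss $a_2$, every $\psi_2$ has multiplicity $k$ at both $z_2$ and $w_2$. This is where the hypothesis on the arcs is used. All corners on $\Sigma_2$ which occur below are outputs of polygons with torsion inputs, so they lie in torsion $\Spin^c$ structures.

Let $\psi$ be a class which is counted, with output $y$ on $\Sigma_2$. Fix $\cW_2$, and let $n'\geq 0$ be the multiplicity of $\psi_2$ at its points not on $K_2$. By \eqref{eq:index} and \eqref{eq:sum},
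\[
2-r=\ind(\psi)=\ind(\psi_1)+2n'-\gr_{\cW_2}(y),\qquad \gr_{\cW_2}(y)\le0 .
\]
If $r=1$ and $\psi_1$ is constant, then $k=0$. These classes contribute the terms of $\mu_1(\theta)=0$ which involve no variable of $K_2$, so they cancel. Otherwise $\ind(\psi_1)\ge2-r$ by (N1). Hence equality holds, $y=\theta$, $\ind(\psi_2)=2k$, and $n'=0$ for every $\cW_2$. In particular, $\psi$ and $\psi_1$ are weighted by the same monomial.

For a generic marked disk $\mathbf d$, let $\nu(\mathbf d)$ count the curves $u_2$ with $\rho(u_2)=\mathbf d$, over all such classes $\psi_2$. By (N2), it remains to show that $\nu(\mathbf d)=1\in\bF$.

Move $\mathbf d$ along a generic path. A boundary degeneration would cover a point of $\cW_2$, whereas these classes meet $\cW_2$ only over the interior marked points. So the ends in the interior of the path come from index one strips which miss $\cW_2$. These cancel, as the hat differential vanishes. Thus $\nu$ does not depend on $\mathbf d$. Now degenerate $\mathbf d$ into $r-1$ unmarked triangles, followed by $k$ strips with one marked point each. The gradings force every corner to be $\theta$. Since $\mu_2(\theta,\theta)=\theta$, we get $\nu=\nu_1^k$, where $\nu_1$ is the count for a once-marked strip on $(\xis_0,\xis_r)$.

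We find $\nu_1$ from a test diagram. In place of $\Sigma_1$, take a sphere with two circles meeting in two points $\theta^\pm$. Put basepoints in two opposite bigons, and the connected sum point in a third. The two bigons without basepoints run from $\theta^+$ to $\theta^-$. By the above, $\theta^-\theta$ has coefficient $1+\nu_1$ in the hat differential of $\theta^+\theta$. But the connected sum is a rigid pair, so this differential is zero. Hence $\nu_1=1$.
\end{proof}

\section{The pairing theorem}

In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\subsection{Unpacking the statement}\label{sec:unpack}

Given modules $X_1,X_2$ for $L_1,L_2$, sort the structure map of $X_j$ by the arrow of the distinguished component, as $d_j+v_j\sigma+h_j\tau$. The bimodule $M$ has just two operations. Its $\delta_2^1$ multiplies two elements in the same idempotent. Its $\delta_3^1$ merges a $\sigma$ from the first factor with a $\sigma$ from the second, and likewise for $\tau$. So the right side of Theorem~\ref{thm:main} is the module $X_1\odot X_2$ with complexes $X_{1,\e}\otimes_{R^0}X_{2,\e}$ and structure map
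\[
d_1\otimes1+1\otimes d_2+(v_1\otimes v_2)\sigma_0+(h_1\otimes h_2)\tau_0 ;
\]
compare \cite[Section 12.2]{Zem21}. Alexander gradings add, and $\odot$ commutes with setting $T_i=1$. We must therefore prove that
\begin{equation}\label{eq:goal}
\bar\cX(L)\simeq\bar\cX(L_1)\odot\bar\cX(L_2).
\end{equation}

A homomorphism $f+f_\sigma\sigma+f_\tau\tau$ from $X_1$ to $X_1'$ induces the homomorphism
\[
f\otimes1+(f_\sigma\otimes v_2)\sigma_0+(f_\tau\otimes h_2)\tau_0
\]
from $X_1\odot X_2$ to $X_1'\odot X_2$, and similarly in the second factor. By Lemma~\ref{lem:whitehead}, $\odot$ preserves homotopy equivalences. The product of strict modules is strict, with $\sigma_0$ and $\tau_0$ acting diagonally.

\subsection{Split words}

Apply Lemma~\ref{lem:family} on both sides. For each $v\in\{0,1\}^{\ell_1+\ell_2-1}$, with $v_1=v_2=v_0$, form three sets on $\Sigma$ from sets of type $v$:
\[
\begin{array}{c|ccc}
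 &\as^v&\gs^v&\bs^v\\ \hline
\text{on }\Sigma_1&\text{alpha}&\text{alpha}&\text{beta}\\
\text{on }\Sigma_2&\text{alpha}&\text{beta}&\text{beta}
\end{array}
\]
We never use the same copy twice. Order these finitely many sets linearly, with the $\as^v$ first and the $\bs^v$ last. Fix a neck length for which Proposition~\ref{prop:stab} holds for every subsequence to which it applies. We may assume that these sets, and their two halves, do not occur in the given $\sigma$-basic systems. We can therefore use the same almost complex structures when defining $\B(L_1)$, $\B(L_2)$ and $\B(L)$.

A \emph{split cell} at $\e$ is a subsequence of the sets with $v\le\e$ which contains a set of each of the three kinds. It is equipped, for each $i$ with $\e_i=1$, with a gap containing an end of $a_i$. A \emph{split word} on this cell has one letter for each consecutive pair of sets, and has the form
\[
[\,\tht|\cdots|\tht\,|\,\theta y\,|\,\tht|\cdots|\tht\,|\,x\theta\,|\,\tht|\cdots|\tht\,].
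\]
Here $y$ is a generator on $\Sigma_2$, at the passage from $\as$ to $\gs$. Similarly $x$ is a generator on $\Sigma_1$, at the passage from $\gs$ to $\bs$.

Let $\bS_\e$ be the free $R_\e$-module on the split words, graded by the sum of the Alexander gradings of $x$ and $y$. Its differential is the sum of all ways to apply $\mu_r$ to consecutive letters \emph{not including both $\theta y$ and $x\theta$}, or to delete an initial or final $\tht$. By Proposition~\ref{prop:stab}, the result is again a sum of split words. Moreover, an operation involving $\theta y$ is computed on $\Sigma_2$, and one involving $x\theta$ is computed on $\Sigma_1$. As before, $\partial^2=0$, and $\sigma_i,\tau_i$ make $\bS$ a strict module.

Let $Q_\e\subset\bS_\e$ be spanned by the two-letter words on $(\as^0,\gs^0,\bs^0)$, with the gaps containing the $w_i$. As a complex, it is the tensor product over $R^0$ of a Floer complex on $\Sigma_1$ and one on $\Sigma_2$.

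\begin{lem}\label{lem:split}
The inclusion $Q_\e\to\bS_\e$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let each $J_i$ be $\{z_i\}$, $\{w_i\}$ or $a_i$. The split cells whose gaps contain the $J_i$ form a product of three simplices. These are nonempty, since the sets with $v=\e$ miss the relevant arcs. As in Lemma~\ref{lem:contractible}, the nerve lemma shows that the complex of split cells is contractible. The proof of Lemma~\ref{lem:vertex} now applies. The maps between coefficient groups are induced by multiplication by $\theta$ on one tensor factor, so they are isomorphisms.
\end{proof}

We define $m\colon\bS\to\B(L)$ as the sum of all ways to apply $\mu_r$ to consecutive letters which \emph{do} include both $\theta y$ and $x\theta$.

We define $\Delta\colon\bS\to\B(L_1)\odot\B(L_2)$ as the sum of all ways to cut a word at one of the sets $\gs^v$ of its cell. Of the piece after the cut we keep the $\Sigma_1$ half, which is a word $[\theta|\cdots|x|\cdots|\theta]$ of $\B(L_1)$. Of the piece before the cut we keep the $\Sigma_2$ half, which is a word $[\theta|\cdots|y|\cdots|\theta]$ of $\B(L_2)$. These words are given the gaps containing the corresponding ends of the arcs. This is unambiguous: if a gap on $\Sigma$ contains both ends of an arc, then the curves miss that arc on both sides.

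\begin{lem}\label{lem:maps}
The maps $m$ and $\Delta$ are chain maps which commute with all $\sigma_i$ and $\tau_i$. After an overall shift of the grading on $\B(L)$, both have degree zero.
\end{lem}

\begin{proof}
Commutation with $\sigma_i$ and $\tau_i$ is immediate from the definitions.

Consider the $A_\infty$ relation for a block of letters containing both $\theta y$ and $x\theta$. The terms whose inner operation contains both letters occur in $\partial m$, and the others occur in $m\partial$. The remaining terms of $\partial m+m\partial$ involve two operations on disjoint letters, and cancel in pairs. So $m$ is a chain map.

For $\Delta$, applying an operation and then cutting is the same as cutting and then applying the operation on one side, by Proposition~\ref{prop:stab}. The only other terms of $\partial\Delta$ delete a letter $\theta$ next to the cut. A letter $\tht$ between two sets of kind $\gs$ is deleted in this way twice, once for the cut just before it and once for the cut just after it. These two terms cancel, so $\Delta$ is a chain map. It has degree zero by definition.

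The sum of the Alexander gradings of the two sides is preserved by all polygon maps on $\Sigma$, since
\[
(n_{z_0}-n_{w_0})(\psi)=(n_{z_1}-n_{w_1})(\psi_1)+(n_{z_2}-n_{w_2})(\psi_2).
\]
On each $\CF_\e(\as^v,\bs^{v'})$, this sum therefore differs from $A_j$ by a constant. Multiplication by $\tht$ and the maps $\sigma_i$ preserve both gradings, so the constant does not depend on the vertex or on $\e$. It is removed by an overall shift, which does not affect the underlying type-$D$ module.
\end{proof}

\begin{lem}\label{lem:equiv}
The maps $m$ and $\Delta$ are homotopy equivalences.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:whitehead} and~\ref{lem:split}, it suffices to show that their restrictions to $Q_\e$ are quasi-isomorphisms. The restriction of $\Delta$ is a tensor product of two vertex inclusions. These are homotopy equivalences by Lemma~\ref{lem:vertex} and the proof of Lemma~\ref{lem:whitehead}.

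The restriction of $m$ is the Ozsv\'ath--Szab\'o map
\[
\kappa_\e\colon Q_\e\to\CF_\e(\as^0,\bs^0),\qquad x\otimes y\mapsto\mu_2(\theta y,x\theta),
\]
followed by a vertex inclusion. Since $\kappa_\e$ is obtained from $\kappa_0$ by a change of coefficients, it suffices to show that $\kappa_0$ is a homotopy equivalence. It is a map of finitely generated free complexes, homogeneous for a sum of Maslov gradings in which all variables have negative degree. By the graded Nakayama lemma, we may set all variables to zero.

Now filter by the Alexander grading of the $\Sigma_1$ half of a generator with respect to $K_1$. A class which misses $z_1$ raises this grading by its multiplicity $k\ge0$ at the neck. So the associated graded complexes and map count only curves which miss the neck, and these are pairs of curves on the two sides. The associated graded map is
\[
x\otimes y\mapsto\mu_2(\theta,x)\otimes\mu_2(y,\theta),
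\]
which is a tensor product of two quasi-isomorphisms.
\end{proof}

\subsection{Proof of the pairing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose any $\sigma$-basic systems on $\Sigma_1$, $\Sigma_2$ and $\Sigma$. Proposition~\ref{prop:model} and Lemma~\ref{lem:equiv} give
\[
\bar\cX(L)\simeq\B(L)\simeq\bS\simeq\B(L_1)\odot\B(L_2)\simeq\bar\cX(L_1)\odot\bar\cX(L_2),
\]
which is \eqref{eq:goal}. All maps and homotopies have degree zero, so the equivalence lifts from $\bar\cL$ to $\cL$. The two ends are finitely generated, and we have worked over the uncompleted algebra. The equivalence is therefore continuous for the topologies of \cite{Zem21}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let ${}_{\cK}\mathcal D_0$ be the module of the $0$-framed solid torus. The surgery complex is obtained from the surgery module by tensoring each factor of $\cK$ with $\mathcal D_0$. By definition, ${}_{\cK}\cX(L_2)$ is obtained by tensoring the distinguished factor with $M\hatbox\mathcal D_0$ and the other factors with $\mathcal D_0$. So the first claim follows by tensoring Theorem~\ref{thm:main} with one copy of $\mathcal D_0$ for each component.

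For a knot, the module is determined by the knot Floer complex and the homotopy class of the map which moves $z$ to $w$. Changing the arc composes this map with the action of a loop $\gamma$. By \cite[Theorem D]{Zem26}, that action is homotopic to $1+\Phi A_\gamma$, where $A_\gamma$ is the action of the class of $\gamma$ in first homology. In a homology sphere it is therefore trivial. So every arc gives the mapping cone of \cite{OS08b}.
\end{proof}

\end{document}
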